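\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{How Many Lines Does a Pascal Theorem Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We check whether ten points lie on a cubic by drawing 37 lines, assuming only that some seven of them have no three on a line and no six on a conic. In every degree $d$ we describe an incidence figure with $O(N\log^2 N)$ points and lines that can be completed precisely when $N=\binom{d+2}{2}$ given points lie on a curve of degree $d$, with no exceptional configurations. This is optimal up to one logarithm: every such figure, and every straightedge test, has size $\Omega(N\log N)$, even if it only has to work for general points.
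\end{abstract}

\setlength{\parskip}{0.8em}

At the end of the nineteenth century \'Emile Lemoine \cite{Lemoine} proposed judging a geometric construction by counting its steps. Pascal's Theorem does very well by this standard. To learn whether six points lie on a conic, one draws the six sides of a hexagon and then one more line. The question makes sense in any degree $d$, since $N=\binom{d+2}{2}$ is the smallest number of points that can fail to lie on a curve of degree $d$. How large must the answer be?

The cubic through nine points was a favorite subject of the synthetic geometers, among them Michel Chasles \cite{Chasles}. Will Traves and David Wehlau \cite{TW} returned to it in 2021 and proved a theorem in Pascal's style: ten general points lie on a cubic if and only if three points, constructed from them with a straightedge, are collinear. Their construction intersects a line with a conic twenty times, and each of these steps adds two lines of its own to the rest of the drawing. It applies outside an exceptional set that is not described explicitly. Traves \cite{Traves} has since solved the corresponding problem for ten points on a quadric surface.

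In higher degrees, the existence of some test for general points is not in doubt. Von Staudt's constructions do arithmetic with a straightedge, so one can evaluate an $N\times N$ determinant with $O(N^3)$ lines. Fast interpolation algorithms \cite{JNSV} lower the count to $N^{(\omega+1)/2+o(1)}$, where $\omega\ge 2$ is the exponent of matrix multiplication. Bernd Sturmfels and Walter Whiteley \cite{SW}, and later Susanne Apel and J\"urgen Richter-Gebert \cite{ARG}, gave general methods for turning a projective invariant into an incidence condition. These results leave open whether there might be a Pascal theorem that uses only a few lines for each point.

We improve the theorem of Traves and Wehlau by taking up the question of size. For cubics, Theorem~\ref{thm:ten} gives a construction with 37 lines and no arbitrary choices. It has an explicit hypothesis on seven of the points, and the other three may be any further points of the plane. For curves of any degree, let $s(d)$ be the least number of auxiliary points and lines in an incidence figure that can be completed precisely when the $N$ given points lie on a curve of degree $d$. Theorems~\ref{thm:upper} and~\ref{thm:lower}, our main results, say that
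$$\tfrac18 N\log_2 d-N\;<\;s(d)\;\le\;cN\log^2N$$
for an absolute constant $c$. The upper bound covers all configurations, however degenerate. The lower bound holds even for figures that work only for general points. It applies to all straightedge tests too, so no test valid in every degree uses a bounded number of lines per point. We do not close the remaining logarithmic gap. Also, the figure that gives the upper bound is an incidence theorem rather than a recipe: we do not claim that its lines can be drawn one after another without additional ones.

Section~\ref{sec:context} defines figures and collects the facts we need, and Section~\ref{sec:constructions} recalls two classical constructions. Cubics are treated in Section~\ref{sec:ten}, the upper bound in Section~\ref{sec:upper}, and the lower bound in Section~\ref{sec:lower}. We end with some exercises and open problems.

\section{Context}\label{sec:context}

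\noindent{\bf Conics and pencils.} We work in the complex projective plane $\PP^2$ and write $(x,y)$ for the finite point $[x:y:1]$. A curve of degree $d$ is the zero set of any nonzero form of degree $d$. The lines through a point form a \emph{pencil}, and a projective map between two pencils is determined by the images of three lines.

If $E$ and $R$ lie on a smooth conic $\mathcal K$, Steiner's Theorem says that $EQ\mapsto RQ$, for $Q\in\mathcal K$, is a projective map from the pencil at $E$ to the pencil at $R$. Here $EE$ and $RR$ stand for tangent lines. We call this the \emph{Steiner map}. In particular, all points of $\mathcal K$ see four given points of $\mathcal K$ under the same cross ratio. Conversely, any other point that sees the four points under this cross ratio lies on $\mathcal K$. See Richter-Gebert \cite{RG} for these facts.

\noindent{\bf Points on a curve.} Fix $d\geq 1$ and $N=\binom{d+2}{2}$. Let $H\subset(\PP^2)^N$ be the set of tuples $(P_1,\dots,P_N)$ that lie on a curve of degree $d$. For finite points $P_i=(x_i,y_i)$, let $M$ be the $N\times N$ matrix whose $i$th row lists the monomials $x_i^ay_i^b$ with $a+b\le d$, and put $D=\det M$. The finite part of $H$ is the set $D=0$ in $\CC^{2N}$. Let $H^\circ$ be its open subset on which all $N$ derivatives $\partial D/\partial y_i$ are nonzero. We also use the variety
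$$\mathcal I=\{(F,P_1,\dots,P_N)\in\PP^{N-1}\times(\PP^2)^N:\ F(P_1)=\dots=F(P_N)=0\},$$
where $F$ is a form of degree $d$ up to scale.

\begin{lemma}\label{lem:H}
Both $\mathcal I$ and $H$ are irreducible of dimension $2N-1$, and $H^\circ$ is not empty. A tuple in $H^\circ$ determines $F$ up to scale, and there are nonzero numbers $\lambda_i$ with
\begin{equation}\label{eq:grad}
\frac{\partial D}{\partial x_i}=\lambda_iF_x(P_i),\qquad \frac{\partial D}{\partial y_i}=\lambda_iF_y(P_i).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathcal I$ is defined by $N$ equations, each component has dimension at least $2N-1$. Each fiber over $\PP^{N-1}$ has dimension $N$, so each component has dimension exactly $2N-1$ and dominates $\PP^{N-1}$. The general fiber is irreducible, so there is only one component.

Consider a finite tuple in $H$. If $M$ has rank less than $N-1$, all first derivatives of $D$ vanish. If the rank is $N-1$, then $F$ is unique and the cofactors of the $i$th row are some multiple $\lambda_i$ of the coefficients of $F$. Expanding along that row gives (\ref{eq:grad}), and $\lambda_i\ne0$ exactly when the other $N-1$ rows are independent.

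If $F$ is irreducible, we can choose $N-1$ points on its curve in turn, each imposing a new condition on forms of degree $d$, because only multiples of $F$ vanish on the whole curve. So at a general point of $\mathcal I$ any $N-1$ rows of $M$ are independent. At a general point we also have $F_y(P_i)\neq0$ for all $i$. Thus $\mathcal I\to H$ is generically one-to-one and $H^\circ$ is not empty.
\end{proof}

\noindent{\bf Figures.} A \emph{figure} is a finite list of names for points and lines, including the names $P_1,\dots,P_N$, together with a list of conditions. Each condition says that a point lies on a line, or that two points or two lines coincide, or is the negation of such a statement. The \emph{size} of the figure is the number of its auxiliary points and lines, that is, those other than the $P_i$. A \emph{drawing} assigns points and lines of $\PP^2$ to the names so that all the conditions hold. A tuple in $(\PP^2)^N$ \emph{can be completed} if it occurs as $(P_1,\dots,P_N)$ in a drawing.

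A figure is \emph{exact} for degree $d$ if the set of tuples that can be completed is $H$. It is \emph{generically correct} if this set contains a Zariski dense subset of $H$ but is not Zariski dense in $(\PP^2)^N$. For example, Pascal's seven lines and three auxiliary points form a generically correct figure of size 10 for degree 2. To make our lower bound stronger, we allow a generically correct figure to pin some of its auxiliary points and lines to fixed positions.

\noindent{\bf Straightedge tests.} A \emph{straightedge test} is a finite branching procedure that starts from the $P_i$ and any fixed auxiliary points. It may join two distinct known points, intersect two distinct known lines, and ask whether two known objects are incident or equal. Each branch ends with a verdict. We require only that the verdict be ``yes'' for a general tuple in $H$ and ``no'' for a general tuple in $(\PP^2)^N$.

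\begin{lemma}\label{lem:test}
A straightedge test that draws at most $L$ lines gives a generically correct figure of size at most $3L+2$.
\end{lemma}

\begin{proof}
Run the test on a general tuple in $H$ and on a general tuple in $(\PP^2)^N$, and stop at the first question that gets different answers. The joins and intersections made so far are defined on a Zariski open set that meets $H$, and the answer is ``yes'' on a closed subset of this open set. So the answer must be ``yes'' on $H$ and ``no'' in general. Form a figure in which each constructed object is incident with the two objects that produced it, these two are distinct, and the last question has the answer ``yes''. Keep only the points that are used to draw a line or that occur in the last question. There are at most $2L+2$ of them.
\end{proof}

\noindent{\bf Degrees.} The \emph{degree} of an algebraic subset of $\CC^n$ is the sum of the degrees of its irreducible components. B\'ezout's inequality says that $\deg(\mathcal V\cap \mathcal V')\le\deg \mathcal V\cdot\deg \mathcal V'$. Hence a set defined by $k$ equations of degree at most two has degree at most $2^k$, and the intersection of $\mathcal V$ with an affine subspace has at most $\deg \mathcal V$ isolated points. Moreover, the closure of the image of $\mathcal V$ under a linear projection has degree at most $\deg\mathcal V$. Proofs are in \cite[Chapter 8]{BCS}.

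\section{Geometric Constructions}\label{sec:constructions}

The first construction is a form of Pascal's Theorem, and the second is due to von Staudt. We give the details because it matters to us that they never degenerate.

\noindent{\bf Construction 1: Apply a Steiner map.} Let $X,Y,Z$ be distinct points of a smooth conic, and let $E$ and $R$ be points of the conic different from these three. Put $a=XY$, $b=YZ$ and $O=RX\cap EZ$. Given a line $\ell$ through $E$, join $\ell\cap a$ to $O$, intersect this line with $b$, and join the result to $R$. The last line is the image of $\ell$ under the Steiner map.

To see this, recall that no three distinct points of the conic are collinear. So $E\notin a$ and $R\notin b$. If $O$ were on $a$ it would equal $X$, which is not on $EZ$. If it were on $b$ it would equal $Z$, which is not on $RX$. Thus the construction is defined for every $\ell$, and it is a projective map. It sends $EX$, $EY$, $EZ$ to $RX$, $RY$, $RZ$, so it is the Steiner map.

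\noindent{\bf Construction 2: Turn equations into a figure.} Call an equation \emph{elementary} if it has the form $u=1$, $u+v=w$ or $uv=w$. Suppose we have $k$ elementary equations in the unknowns $x_1,y_1,\dots,x_N,y_N$ and some others. We build a figure of size $O(k+N)$ such that a tuple can be completed precisely when some projective transformation carries it to finite points $(x_i,y_i)$ that extend to a solution.

Begin with four points and their six joins, and require each join to miss the other two points. In any drawing we can choose coordinates in which these points are $(0,0)$, $(1,1)$, $[1:0:0]$ and $[0:1:0]$. For each unknown $u$ include a point $(u,u)$, required to lie on the diagonal $y=x$ and not on the line at infinity. Include the horizontal and vertical lines through it. Intersections of these lines give any point $(u,v)$ that we need, and we require $P_i$ to be $(x_i,y_i)$. The equation $u=1$ says that $(u,u)=(1,1)$. The equation $u+v=w$ says that $(v,w)$ is on the line joining $(0,u)$ to the diagonal's point at infinity. The equation $uv=w$ says that $(v,w)$ is on the line joining $(0,0)$ to $(1,u)$. Whatever the values of the unknowns, we have only joined distinct points and intersected distinct lines, so the incidences are equivalent to the equations.

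\section{Ten Points and Thirty-Seven Lines}\label{sec:ten}

Label ten distinct points $A,B,C,W,X,Y,Z,P_1,P_2,P_3$. Our plan is to use the quadratic Cremona transformation $q$ that has base points $A,B,C$ and fixes $W,X,Y,Z$. Each cubic through these seven points consists of the points $P$ for which $P$ and $q(P)$ are aligned with some fixed center. This way of viewing the cubics through seven points is classical. It belongs to the theory of the Geiser involution \cite{Dolgachev}, and Taylor \cite{Taylor} used quadratic transformations to find the ninth point common to the cubics through eight. Our contribution is an economical way to draw $q$.

\noindent{\bf Construction 3: Check whether ten points lie on a cubic.} Each instruction that mentions $E$ is carried out twice, for $E=A$ and for $E=B$.
\begin{enumerate}
\item Draw $a=XY$, $b=YZ$ and $WX$. \hfill(3 lines)
\item Draw $EZ$ and $EC$, and mark $G_E=EC\cap a$. Join $G_E$ to $WX\cap EZ$. Join the point where this line meets $b$ to $W$, and let $C_E$ be the point where the new line meets $EC$. \hfill(8 lines)
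\item Draw $m=C_AC_B$ and mark $S=m\cap b$. \hfill(1 line)
\item Draw $G_ES$ and mark $O_E=G_ES\cap EZ$. Draw $XO_E$ and mark $E'=XO_E\cap m$. \hfill(4 lines)
\item For $i=1,2,3$, draw $EP_i$ and join $EP_i\cap a$ to $O_E$. Join the point where this line meets $b$ to $E'$, and call the new line $\ell_{E,i}$. \hfill(18 lines)
\item For $i=1,2,3$, mark $Q_i=\ell_{A,i}\cap\ell_{B,i}$ and draw $P_iQ_i$. \hfill(3 lines)
\end{enumerate}

\begin{theorem}\label{thm:ten}
Suppose that no three of $A,B,C,W,X,Y,Z$ are collinear and no six of them lie on a conic. Then all 37 lines of Construction 3 are well defined, and the ten points lie on a cubic if and only if the lines $P_1Q_1$, $P_2Q_2$ and $P_3Q_3$ have a point in common.
\end{theorem}

\begin{proof}
Take $A=[1:0:0]$, $B=[0:1:0]$, $C=[0:0:1]$, and let $\sigma(x,y,z)=(yz,xz,xy)$. No three of $\sigma(W),\sigma(X),\sigma(Y),\sigma(Z)$ are collinear, since a line through three of them would pull back to a conic through six of our seven points. So there is an invertible matrix $\tau$ such that $q=\tau\sigma$ fixes the points $W,X,Y,Z$. For now, define $A'=\tau A$, $B'=\tau B$ and $m=A'B'$. We will see that these agree with the objects in the construction. None of $W,X,Y,Z$ lies on $m$, because their images under $\sigma$ have no zero coordinate.

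The map $\sigma$ sends the line $\beta y+\gamma z=0$ into the line $\gamma y+\beta z=0$, and it acts similarly on lines through $B$. So for $E=A,B$ there is a projective map $\pi_E$ from the pencil at $E$ to the pencil at $E'$ such that
$$q(P)\in\pi_E(EP)\ \text{ for all } P\notin\{A,B,C\},\qquad\text{and}\qquad \pi_E(EC)=m.$$
In particular $\pi_E$ sends $EW,EX,EY,EZ$ to $E'W,E'X,E'Y,E'Z$. Thus $E'$ sees $W,X,Y,Z$ under the same cross ratio as $E$ does. It follows that $E'$ lies on the smooth conic $\mathcal K_E$ through $E,W,X,Y,Z$, and that $\pi_E$ is the Steiner map.

Step 2 is Construction 1 on $\mathcal K_E$ with $R=W$ and $\ell=EC$. As $W\notin EC$, the point $C_E$ is well defined, and it is the second intersection of $EC$ with $\mathcal K_E$ (or $E$ itself if $EC$ is tangent). So $C_E$ lies on $\pi_E(EC)=m$. If $C_A$ and $C_B$ were equal they would equal $AC\cap BC=C$, and $\mathcal K_A$ would contain six of the seven points. Hence Step 3 draws $m$, and $S$ is well defined because $Y\notin m$.

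Next consider Construction 1 with $R=E'$, whose center is $O=E'X\cap EZ$. It sends $EC$ to $m$, so $G_E$, $O$ and $S$ are collinear. We have $G_E\ne S$, since otherwise $G_E=a\cap b=Y$ would lie on $EC$. We have $G_ES\neq EZ$, since otherwise $S=EZ\cap b=Z$ would lie on $m$. So $O_E=O$. The line $XO_E$ is then $XE'$, which differs from $m$, and Step 4 finds $E'$. Step 5 is Construction 1 again, so $\ell_{E,i}=\pi_E(EP_i)$. If $\ell_{A,i}$ and $\ell_{B,i}$ were equal they would both be $m$, forcing $P_i=AC\cap BC=C$. Therefore $Q_i$ is well defined and equals $q(P_i)$.

For $v\in\CC^3$ consider the cubic form $F_v(P)=\det(v,P,q(P))$. At each of the seven points the vector $q(P)$ is a multiple of $P$, possibly zero, so $F_v$ vanishes there. We claim that $F_v$ is not the zero form when $v\neq0$. Suppose it is, and take independent linear forms $l_1,l_2$ that vanish at $v$. Then $l_1(P)\,l_2(q(P))=l_2(P)\,l_1(q(P))$, so there is a linear form $l$ with $l_j(q(P))=l(P)\,l_j(P)$ for $j=1,2$. Hence
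$$q(P)=l(P)P+\kappa(P)v$$
for a quadratic form $\kappa$. This form vanishes at each of the seven points that differs from $v$, so $\kappa=0$ by our hypothesis. But the components of $q$ have no common factor. This proves the claim.

Eight distinct points impose independent conditions on cubics unless five are collinear or all eight lie on a conic \cite[Proposition 1]{EGH}. Neither exception applies to our seven points together with one $P_i$. So the cubic forms through the seven points make up a three-dimensional space, which must consist of the $F_v$, and some $F_v$ does not vanish at $P_i$. This shows that $Q_i\neq P_i$. Finally, $F_v(P_i)=0$ precisely when the point $v$ lies on $P_iQ_i$. So the cubics through all ten points correspond to the common points of the three lines.
\end{proof}

\noindent{\bf Example.} Take $X=[1:0:0]$, $Y=(0,0)$ and $Z=[0:1:0]$, so that $a$ and $b$ are the coordinate axes. Let $W=(4,4)$, $A=(1,-2)$, $B=(-6,3)$ and $C=(-\frac72,\frac52)$. We find $G_A=(-1,0)$, $G_B=(9,0)$, $C_A=(-2,1)$ and $C_B=(-1,2)$, so $m$ is the line $y=x+3$. Step 4 gives $O_A=(1,6)$, $O_B=(-6,5)$, $A'=(3,6)$ and $B'=(2,5)$. The points $P_1=(-1,1)$, $P_2=(-2,1)$, $P_3=(-6,-2)$ lead to $Q_1=(1,3)$, $Q_2=(2,5)$, $Q_3=(2,6)$. It does no harm that $P_2$ lies on $AC$, or that $P_3$ lies on both $AX$ and $BZ$. The three lines $P_iQ_i$ all have slope 1, so they meet at $[1:1:0]$. Indeed, the ten points lie on
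$$x^2y-xy^2-4x^2+6xy+4y^2-14x-10y=0.$$

\section{A Small Figure in Every Degree}\label{sec:upper}

A square matrix has dependent columns precisely when it has dependent rows. So $N$ finite points lie on a curve of degree $d$ precisely when there are weights $\lambda_i$, not all zero, with
\begin{equation}\label{eq:dep}
\sum_{i=1}^N\lambda_if(P_i)=0\quad\text{for every polynomial $f(x,y)$ of degree at most $d$.}
\end{equation}
Written out monomial by monomial, this takes about $N^2$ elementary equations. We will instead gather the points into larger and larger groups. The weighted sums of monomials over a small group, its \emph{moments}, satisfy recurrences given by the polynomials that vanish on the group. These recurrences determine the moments of high degree from those of low degree, and they can be checked with the fast Fourier transform.

Trees of vanishing polynomials are the standard tool for evaluating a polynomial at many points \cite{GG}. Fast methods in two variables, which rely on precomputed data, are due to Neiger, Rosenkilde and Solomatov \cite{NRS} and to van der Hoeven and Lecerf \cite{HL}. Extending moments by recurrences is also a familiar idea \cite{CF}. We face two additional demands. One figure must serve for all configurations, and its incidences must themselves force the auxiliary data to be correct. The next two lemmas deal with these in turn.

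\noindent{\bf Splitting a group.} Let $V_t$ be the span of the monomials $x^ay^b$ with $0\le a,b<t$. A list of points is \emph{$t$-independent} if polynomials in $V_t$ can take arbitrary values on it. A single point is always $t$-independent, and a $1$-independent list has at most one point.

\begin{lemma}\label{lem:split}
A $2t$-independent list can be partitioned into four $t$-independent lists, some possibly empty.
\end{lemma}

\begin{proof}
The matrix of values of the monomials of $V_{2t}$ at the points has independent rows. Choose a nonsingular square submatrix that uses all the rows, and sort its columns into four blocks according to
$$V_{2t}=V_t\oplus x^tV_t\oplus y^tV_t\oplus x^ty^tV_t.$$
The Laplace expansion along these blocks has a nonzero term. This term partitions the rows into four sets, each with a nonzero minor in its own block. Removing the common factor $1$, $x^t$, $y^t$ or $x^ty^t$ from each row of such a minor leaves a nonzero minor in the monomials of $V_t$.
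\end{proof}

\noindent{\bf Fences.} A \emph{fence of degree $t$} is a pair of polynomials $g,h$ such that $g-x^t$ and $h-y^t$ have total degree less than $t$. It \emph{encloses} a set if both polynomials vanish on the set. By repeatedly replacing $x^t$ with $x^t-g$ and $y^t$ with $y^t-h$, we can write any polynomial $f$ as
\begin{equation}\label{eq:div}
f=f_1g+f_2h+r,\qquad \deg f_1,\ \deg f_2\le\deg f-t,\qquad r\in V_t.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $S_1,\dots,S_4$ be finite sets, each enclosed by some fence of degree $t$, and let $p$ be a point of their union. Then some polynomial of degree at most $8t$ equals $1$ at $p$ and vanishes on the rest of the union.
\end{lemma}

\begin{proof}
It suffices to find, for each $j$, a polynomial of degree at most $2t$ that equals $1$ at $p$ and vanishes on $S_j\setminus\{p\}$, and to multiply these. Let $g,h$ be the fence of $S_j$. If $g$ or $h$ is nonzero at $p$, use a scalar multiple of it. Otherwise take any polynomial with the required values and use its remainder in (\ref{eq:div}).
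\end{proof}

\noindent{\bf Construction 4: The equations for degree $d$.} Let $T$ be the least power of two greater than $d$, so that $N\le T^2\le 8N$. Take four rooted trees, each a complete tree with $T^2$ leaves in which every other node has four children. A node with $t^2$ leaves below it has \emph{scale} $t$. Thus the leaves have scale $1$, the roots have scale $T$, and the children of a node of scale $t$ have scale $t/2$.

\begin{enumerate}
\item[(a)] Introduce unknowns $\lambda_i$ and $\nu_i$ with $\sum_{i=1}^N\lambda_i\nu_i=1$. This says that the $\lambda_i$ are not all zero.
\item[(b)] Take the $N$ triples $(x_i,y_i,\lambda_i)$ and $4T^2-N$ copies of $(0,0,0)$, and pass them through a permutation network that delivers one triple $(x_v,y_v,\lambda_v)$ to each leaf $v$.
\end{enumerate}
A permutation network on $n$ wires is a fixed arrangement of $O(n\log n)$ switches that can produce every permutation, where each switch either exchanges two wires or leaves them alone \cite{Waksman}. We describe a switch with input triples $\mathbf p,\mathbf q$ by an unknown $\theta$ with $\theta^2=\theta$, and output triples $\mathbf p+\theta(\mathbf q-\mathbf p)$ and $\mathbf q+\theta(\mathbf p-\mathbf q)$.

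At each node $v$ of scale $t$, introduce as unknowns the coefficients of a fence $g_v,h_v$ of degree $2t$, and numbers $\Lambda_v(x^ay^b)$ for $a+b\le20t$. These numbers define a linear function $\Lambda_v$ on the polynomials of degree at most $20t$. Impose the following equations, in which $f$ runs over monomials.
\begin{enumerate}
\item[(c)] At a leaf: $\Lambda_v(1)=\lambda_v$, and $\Lambda_v(xf)=x_v\Lambda_v(f)$ and $\Lambda_v(yf)=y_v\Lambda_v(f)$ for $\deg f<20$.
\item[(d)] At a node of scale $t>1$: $\Lambda_v(f)=\sum_w\Lambda_w(f)$ for $\deg f\le10t$, summing over the children $w$ of $v$.
\item[(e)] At every node of scale $t\geq 1$: $\Lambda_v(fg_v)=\Lambda_v(fh_v)=0$ for $\deg f\le18t$.
\item[(f)] $\sum_v\Lambda_v(f)=0$ for $\deg f\le d$, summing over the four roots.
\end{enumerate}

\begin{lemma}\label{lem:system}
Equations (a)--(f) have a solution with given values of $x_1,y_1,\dots,x_N,y_N$ if and only if the points $(x_i,y_i)$ lie on a curve of degree $d$.
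\end{lemma}

\begin{proof}
Once triples have been delivered to the leaves, put $\mu_v(f)=\sum_w\lambda_wf(x_w,y_w)$, summing over the leaves $w$ at or below $v$. The \emph{support} of $\mu_v$ is the set of points whose total weight in this sum is nonzero.

Suppose first that the points lie on a curve. Choose a minimal dependent set of rows of $M$, and let the $\lambda_i$ be a dependence among them, with $\lambda_i=0$ for the other rows. Removing one row from the set leaves independent rows. The corresponding points are $T$-independent, because $V_T$ contains all polynomials of degree at most $d$. Using Lemma~\ref{lem:split} repeatedly, place their triples on leaves of the first tree so that the points below each node of scale $t$ are $t$-independent. Place the triple of the removed row in the second tree, and fill the remaining leaves with the triples of weight zero. Set the switches accordingly.

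The support of each $\mu_v$ is now $t$-independent, where $t$ is the scale of $v$. So we can subtract elements of $V_t$ from $x^{2t}$ and $y^{2t}$ to get a fence $g_v,h_v$ that encloses this support. With $\Lambda_v=\mu_v$ and suitable $\nu_i$, all the equations hold.

Conversely, take any solution. We claim that at each node $v$ of scale $t$,
\begin{center}
$g_v,h_v$ encloses the support of $\mu_v$, and $\Lambda_v=\mu_v$ in degrees at most $20t$.
\end{center}
At a leaf this follows from (c), and from (e) with $f=1$. Suppose it holds for the children of $v$. By (d), we have $\Lambda_v=\mu_v$ in degrees at most $10t$. Let $p$ be a point of the support of $\mu_v$, with total weight $\lambda\ne0$. This support is contained in the union of the children's supports, each of which is enclosed by a fence of degree $t$. Let $e$ be the polynomial that Lemma~\ref{lem:sep} provides for $p$. Since $\deg e\le 8t$ and $\deg(eg_v)\le10t$, equation (e) gives
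$$\lambda\, g_v(p)=\mu_v(eg_v)=\Lambda_v(eg_v)=0.$$
So $g_v(p)=0$, and in the same way $h_v(p)=0$. This is the first half of the claim.

It follows that $\mu_v$ vanishes on all multiples of $g_v$ and $h_v$. Given $f$ of degree at most $20t$, use (\ref{eq:div}) to write $f=f_1g_v+f_2h_v+r$ with $\deg f_j\le18t$ and $r\in V_{2t}$. Since $\deg r<4t$, we get $\Lambda_v(f)=\Lambda_v(r)=\mu_v(r)=\mu_v(f)$. This proves the claim. Equation (f) now becomes (\ref{eq:dep}), and by (a) the weights are not all zero.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $d\geq 1$ there is a figure of size $O(N\log^2N)$ such that any $N=\binom{d+2}{2}$ points of $\PP^2$, distinct or not, can be completed to a drawing if and only if they lie on a curve of degree $d$.
\end{theorem}

\begin{proof}
Any $N$ points can be made finite by a projective transformation, and $H$ is invariant under such transformations. By Lemma~\ref{lem:system} and Construction 2, it suffices to rewrite (a)--(f) as $O(N\log^2N)$ elementary equations, using new unknowns for intermediate results.

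Parts (a), (c) and (f) take $O(N)$ elementary equations, and (b) takes $O(N\log N)$. There are $O(\log N)$ scales, and $4T^2/t^2$ nodes of scale $t$. Part (d) takes $O(t^2)$ equations at such a node, so $O(N\log N)$ in all.

For (e), note that when $a+b\le18t$ the number $\Lambda_v(x^ay^bg_v)$ is the coefficient of $x^{a+2t}y^{b+2t}$ in the product
$$\Big(x^{2t}y^{2t}\,g_v(1/x,1/y)\Big)\cdot\Big(\sum_{i+j\le20t}\Lambda_v(x^iy^j)\,x^iy^j\Big).$$
This product has degree at most $22t$ in each variable. The substitution $y=x^{32t}$ therefore keeps its monomials distinct, and turns it into a product of degree less than $1024t^2$ in one variable. The fast Fourier transform \cite[Chapter 8]{GG} computes $1024t^2$ times this product using $O(t^2\log 2t)$ additions and multiplications, given the powers of a primitive root of unity of order $1024t^2$. The same applies to $h_v$. To supply the roots of unity for all scales, we introduce one unknown $\zeta$ and its first $1024T^2$ powers, and require $\zeta^{512T^2}+1=0$. This takes $O(N)$ equations. So (e) takes $O(N\log N)$ equations at each scale, and $O(N\log^2N)$ altogether.
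\end{proof}

\section{No Figure Is Much Smaller}\label{sec:lower}

B\'ezout's inequality shows that a small figure can only describe a variety of small degree. The degree of $H$ itself is at most $dN$, which is too small to be useful. We will see that the degree becomes enormous when we record the tangent hyperplanes of $H$ as well. Bounding complexity by degree is Strassen's idea \cite{Strassen}, and passing to derivatives is the idea of Baur and Strassen \cite{BS}; Lickteig \cite{Lickteig} adapted such methods to decision problems. A figure need not compute anything, and its equations may vanish to high order along its drawings, so we need a perturbation argument as well. It is an elementary instance of the specialization of conormal varieties \cite{Kleiman}.

Put $n=2N-1$, and let $\mathbf t\in\CC^n$ denote all the coordinates $x_i,y_i$ except $y_N$. Near a point of $H^\circ$, the hypersurface $H$ is the graph of a holomorphic function $y_N(\mathbf t)$, with gradient $\xi=-\nabla_{\mathbf t}D\,/\,(\partial D/\partial y_N)$. Let $\Gamma\subset\CC^{2N}\times\CC^n$ be the Zariski closure of the set of these triples $(\mathbf t,y_N,\xi)$. It is irreducible of dimension $n$. By (\ref{eq:grad}), the gradient records the tangent directions of the curve through the points:
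\begin{equation}\label{eq:slope}
\xi_{x_i}/\xi_{y_i}=F_x(P_i)/F_y(P_i)\qquad(i<N).
\end{equation}

\begin{lemma}\label{lem:big}
The degree of $\Gamma$ is at least $d^{N/2}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor N/2\rfloor$. We first show that $k$ suitable points with their tangent directions determine a general curve $F=0$. The polynomials of degree at most $d$ restrict to a space of functions on this smooth curve of dimension $N-1\le2k$. Write $\delta G=G_xF_y-G_yF_x$ for the derivative of $G$ along the curve. If $G_1$ and $G_2$ are independent functions on the curve, then $G_1/G_2$ is not constant, so $G_1\delta G_2-G_2\delta G_1$ is nonzero at a general point $P$ of the curve. Hence the conditions $G(P)=\delta G(P)=0$ lower the dimension of a given subspace by two, or reduce it to zero. After $k$ points, only multiples of $F$ remain.

This is an open condition on $\mathcal I$. So there is a dense open set $\mathcal I^\circ\subset\mathcal I$ on which the following hold:
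\begin{itemize}
\item the tuple $(P_1,\dots,P_N)$ lies in $H^\circ$;
\item each polynomial $F(x_i,y)$ has $d$ distinct roots $y$;
\item every $G$ of degree at most $d$ with $G(P_i)=\delta G(P_i)=0$ for $i\le k$ is a multiple of $F$.
\end{itemize}
Consider the map on the finite part of $\mathcal I$ that forgets $y_{k+1},\dots,y_N$. A fiber that meets $\mathcal I^\circ$ has exactly $d^{N-k}$ points, so the image has dimension $2N-1$. The complement of $\mathcal I^\circ$ has smaller dimension, so some nonempty fiber lies entirely in $\mathcal I^\circ$. Fix such a fiber, with its curve $F$.

By (\ref{eq:slope}), this fiber gives $d^{N-k}$ points of $\Gamma$ in a single affine subspace $\mathcal L$. We define $\mathcal L$ by fixing $x_1,\dots,x_N$ and $y_1,\dots,y_k$ at their values on the fiber, and requiring $F_y(P_i)\,\xi_{x_i}=F_x(P_i)\,\xi_{y_i}$ for $i\le k$. Now take any point of $\Gamma\cap\mathcal L$ that lies over $H^\circ$, and let $G$ define its curve. By (\ref{eq:slope}) we have $G(P_i)=\delta G(P_i)=0$ for $i\le k$. So $G$ is a multiple of $F$, and the point comes from our fiber. The part of $\Gamma$ over $H^\circ$ is open in $\Gamma$, so our $d^{N-k}\ge d^{N/2}$ points are isolated in $\Gamma\cap\mathcal L$.
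\end{proof}

\begin{lemma}\label{lem:small}
Let $\mathcal V\subset\CC^{2N}\times\CC^m$ be defined by any number of equations of degree at most two. Suppose that some irreducible component $\mathcal W$ of $\mathcal V$ projects onto a dense subset of $H\cap\CC^{2N}$. Then $\deg\Gamma\le2^{2m+2N+1}$.
\end{lemma}

\begin{proof}
Write the coordinates as $(\mathbf t,\mathbf u)$, where $\mathbf u\in\CC^{m+1}$ has first entry $y_N$. We begin by replacing the equations with a square system. The component $\mathcal W$ dominates the $\mathbf t$-space, so it has dimension $n+r$ for some $r\ge0$, and codimension $m+1-r$. Take $m+1-r$ general linear combinations of the equations. Outside $\mathcal V$, their zero set has codimension at least $m+1-r$, so $\mathcal W$ is still a component of this zero set. Choose a general point of $\mathcal W$. It is a smooth point of $\mathcal W$, it lies on no other component, it lies over $H^\circ$, and the projection of $\mathcal W$ to the $\mathbf t$-space is a submersion there. Choose $r$ affine-linear functions that vanish at this point and form, together with $\mathbf t$, local coordinates on $\mathcal W$.

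We now have a vector $\mathbf f(\mathbf t,\mathbf u)$ of $m+1$ polynomials of degree at most two. Near the chosen point, its zero set is the graph of a holomorphic map $\mathbf u_0(\mathbf t)$, whose first entry $y_N(\mathbf t)$ parametrizes a piece of $H^\circ$. So there are open balls $B$ and $U$ such that, for each $\mathbf t\in\overline B$, the point $\mathbf u_0(\mathbf t)$ lies in $U$ and is the only solution of $\mathbf f=0$ in $\overline U$.

The Jacobian $\partial\mathbf f/\partial\mathbf u$ may be singular along this graph, so we perturb the system. The critical values of the polynomial map $\Psi(\mathbf t,\mathbf u)=(\mathbf t,\mathbf f(\mathbf t,\mathbf u))$ lie in the zero set of a nonzero polynomial $\Delta$. Choose $\mathbf v\in\CC^{m+1}$ so that $\Delta(\mathbf t,\varepsilon\mathbf v)$ is a nonzero polynomial in $\mathbf t$ and $\varepsilon$. Write it as $\varepsilon^j\Delta_1(\mathbf t,\varepsilon)$ with $\Delta_1(\mathbf t,0)$ not identically zero. Replace $B$ by a smaller ball, with center $\mathbf t_0$, on whose closure $\Delta_1(\mathbf t,0)$ does not vanish. For all small $\varepsilon\ne0$, the system $\mathbf f=\varepsilon\mathbf v$ has three properties.
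\begin{itemize}
\item It has no solution in $\overline B\times\partial U$, by compactness.
\item The matrix $\partial\mathbf f/\partial\mathbf u$ is invertible at each solution over $B$, since $\Delta(\mathbf t,\varepsilon\mathbf v)\neq0$ there.
\item It has a solution in $\{\mathbf t_0\}\times U$. This is because a holomorphic map between spaces of equal dimension, such as $\Psi$, is open near an isolated point of a fiber \cite[Section 5.2]{GH}.
\end{itemize}
So the solutions in $B\times U$ form a nonempty finite covering of the ball $B$, and this covering has a holomorphic section $\mathbf u_\varepsilon(\mathbf t)$. On $\overline B\times\overline U$, the norm of $\mathbf f$ is bounded away from zero outside any neighborhood of the graph of $\mathbf u_0$. Hence $\mathbf u_\varepsilon\to\mathbf u_0$ uniformly as $\varepsilon\to0$, and by Cauchy's estimates the derivatives converge at every point of $B$.

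Introduce row vectors $\eta\in\CC^{m+1}$ and $\xi\in\CC^n$, and consider the equations
\begin{equation}\label{eq:lagrange}
\mathbf f(\mathbf t,\mathbf u)=\varepsilon\mathbf v,\qquad \eta\,\frac{\partial\mathbf f}{\partial\mathbf u}=(1,0,\dots,0),\qquad \xi=-\eta\,\frac{\partial\mathbf f}{\partial\mathbf t}
\end{equation}
in the unknowns $\mathbf t,\mathbf u,\varepsilon,\eta,\xi$. These are $2(m+1)+n=2m+2N+1$ equations of degree at most two. Where $\partial\mathbf f/\partial\mathbf u$ is invertible, their solutions form a manifold with local coordinates $(\mathbf t,\varepsilon)$. On this manifold, implicit differentiation shows that $\xi$ is the gradient of $y_N$ with respect to $\mathbf t$. The closure of the manifold is a union of components of the solution set of (\ref{eq:lagrange}), so its degree is at most $2^{2m+2N+1}$.

Let $\mathcal Y$ be the closure of its projection to the coordinates $(\mathbf t,y_N,\xi,\varepsilon)$. Each component of $\mathcal Y$ has dimension $n+1$, and $\varepsilon$ is not constant on any of them. So $\mathcal Y_0=\mathcal Y\cap\{\varepsilon=0\}$ has dimension at most $n$ and degree at most $2^{2m+2N+1}$. The sections $\mathbf u_\varepsilon$ give points of $\mathcal Y$. Letting $\varepsilon\to0$, we find that $\mathcal Y_0$ contains $(\mathbf t,y_N(\mathbf t),\nabla y_N(\mathbf t))$ for every $\mathbf t\in B$. These points are Zariski dense in $\Gamma$. Since $\dim\Gamma=n$, it follows that $\Gamma$ is a component of $\mathcal Y_0$.
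\end{proof}

\begin{theorem}\label{thm:lower}
Every generically correct figure for degree $d$ has size greater than $\frac18N\log_2d-N$. Every straightedge test for $N=\binom{d+2}{2}$ general points on a curve of degree $d$ draws more than $\frac1{24}N\log_2d-N$ lines.
\end{theorem}

\begin{proof}
Take a generically correct figure of size $s$. Its incidences, coincidences and pinned positions define a closed subset of a product of projective planes. The drawings form an open subset of it. The tuples that can be completed are the union of the images of the finitely many components of this open subset. As $H$ is irreducible, one of these images has a closure that contains $H$. This closure is irreducible and is not all of $(\PP^2)^N$, so it equals the hypersurface $H$.

Pick a drawing in that component. Choose coordinates in which all of its points are finite and all of its lines have the form $y=ax+b$; this does not change $H$. In the resulting chart, each auxiliary point or line has two coordinates, and each of the closed conditions is given by equations of degree at most two. The closure of our component in the chart is a component of their solution set. Lemma~\ref{lem:big}, and Lemma~\ref{lem:small} with $m=2s$, give
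$$\tfrac12N\log_2d\le4s+2N+1.$$
So $s\ge\frac18N\log_2d-\frac12N-\frac14$. By Lemma~\ref{lem:test}, a test with $L$ lines satisfies the same inequality with $3L+2$ in place of $s$. Both statements follow, since $N\ge3$.
\end{proof}

The extra logarithm in Theorem~\ref{thm:upper} comes entirely from breaking long quadratic equations into incidences. If we keep the equations whole, the two bounds meet.

\begin{corollary}
The least $m$ for which $H\cap\CC^{2N}$ is the projection of a subset of $\CC^{2N}\times\CC^m$ defined by equations of degree at most two is $\Theta(N\log N)$ as $d\to\infty$.
\end{corollary}

\begin{proof}
Equations (a)--(f) have degree at most two. They use $O(N\log N)$ unknowns in (a) and (b), and $O(N)$ more at each of the $O(\log N)$ scales. Conversely, any such set has a component that dominates $H\cap\CC^{2N}$, so Lemmas~\ref{lem:big} and~\ref{lem:small} give $2m+2N+1\ge\frac12N\log_2d$.
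\end{proof}

\section{Extensions and Exercises}

Readers who want more synthetic geometry will find it in Richter-Gebert \cite{RG}. The book of B\"urgisser, Clausen and Shokrollahi \cite{BCS} develops the degree method at length. The first three problems below are exercises. The last two are questions that we have not been able to settle.

\noindent{\bf Problem 1.} In Construction 3, show that $P_1Q_1=P_2Q_2$ precisely when every cubic through $A,B,C,W,X,Y,Z$ and $P_1$ also passes through $P_2$. Check that this happens in our example if $P_2$ is moved to $(1,3)$.

\noindent{\bf Problem 2.} Keep the first nine points fixed and suppose that $P_1Q_1\neq P_2Q_2$. Show that each further point can be tested for membership in the cubic through the nine with just seven more lines.

\noindent{\bf Problem 3.} If the given points are real, the solution in the proof of Lemma~\ref{lem:system} can be chosen real. Split the Fourier transforms into real and imaginary parts to obtain a version of Theorem~\ref{thm:upper} in the real projective plane.

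\noindent{\bf Problem 4.} What is the least number of lines in a straightedge test for ten points on a cubic? We have no reason to think that it is 37.

\noindent{\bf Problem 5.} Is there an exact figure of size $O(N\log N)$? The corollary shows that counting unknowns in quadratic equations cannot rule one out. Is there a straightedge test, with its lines drawn in order, that uses only $N^{1+o(1)}$ lines?

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{ARG} S. Apel and J. Richter-Gebert. Cayley factorization and the area principle. \emph{Discrete Comput. Geom.}, 55:203--227, 2016.

\bibitem{BS} W. Baur and V. Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.}, 22:317--330, 1983.

\bibitem{BCS} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{Chasles} M. Chasles. Construction de la courbe du troisi\`eme ordre d\'etermin\'ee par neuf points. \emph{J. Math. Pures Appl.}, 19:366--367, 1854.

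\bibitem{CF} R. E. Curto and L. A. Fialkow. Solution of the truncated complex moment problem for flat data. \emph{Mem. Amer. Math. Soc.}, 119(568), 1996.

\bibitem{Dolgachev} I. V. Dolgachev. \emph{Classical Algebraic Geometry: A Modern View}. Cambridge University Press, 2012.

\bibitem{EGH} D. Eisenbud, M. Green, and J. Harris. Cayley--Bacharach theorems and conjectures. \emph{Bull. Amer. Math. Soc.}, 33:295--324, 1996.

\bibitem{GG} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem{GH} P. Griffiths and J. Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.

\bibitem{HL} J. van der Hoeven and G. Lecerf. Amortized bivariate multi-point evaluation. In \emph{Proc. ISSAC}, 2021.

\bibitem{JNSV} C.-P. Jeannerod, V. Neiger, \'E. Schost, and G. Villard. Fast computation of minimal interpolation bases in Popov form for arbitrary shifts. In \emph{Proc. ISSAC}, 2016. arXiv:1602.00651.

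\bibitem{Kleiman} S. L. Kleiman. About the conormal scheme. In \emph{Complete Intersections}, Lecture Notes in Math. 1092. Springer, 1984.

\bibitem{Lemoine} \'E. Lemoine. \emph{G\'eom\'etrographie, ou art des constructions g\'eom\'etriques}. Paris, 1902.

\bibitem{Lickteig} T. Lickteig. On semialgebraic decision complexity. Technical report, International Computer Science Institute, Berkeley, 1990.

\bibitem{NRS} V. Neiger, J. Rosenkilde, and G. Solomatov. Generic bivariate multi-point evaluation, interpolation and modular composition with precomputation. In \emph{Proc. ISSAC}, 2020. arXiv:2003.12468.

\bibitem{RG} J. Richter-Gebert. \emph{Perspectives on Projective Geometry}. Springer, 2011.

\bibitem{Strassen} V. Strassen. Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. \emph{Numer. Math.}, 20:238--251, 1973.

\bibitem{SW} B. Sturmfels and W. Whiteley. On the synthetic factorization of projectively invariant polynomials. \emph{J. Symbolic Comput.}, 11:439--453, 1991.

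\bibitem{Taylor} F. G. Taylor. Birationally related cubics. \emph{Proc. Edinburgh Math. Soc.}, 1916.

\bibitem{Traves} W. Traves. When do ten points lie on a quadric surface? arXiv:2412.05678, 2024.

\bibitem{TW} W. Traves and D. Wehlau. Ten points on a cubic. arXiv:2105.12058, 2021.

\bibitem{Waksman} A. Waksman. A permutation network. \emph{J. ACM}, 15:159--163, 1968.

\end{thebibliography}

\end{document}
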